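\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\def\F{\mathcal F}
\def\K{\mathcal K}
\def\HH{\mathcal H}
\def\AA{\mathcal A}
\def\ff{\mathbb F}
\def\gg{\mathbb G}
\def\kk{\mathbb K}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\I{\mathbf 1}
\def\wt{\widetilde}

\title{\large\bf RANDOM TIMES THAT PRESERVE SEMIMARTINGALES IN EVERY MODEL:\\ A CONVERSE TO THE THEOREM ON HONEST TIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the theorem of Barlow, Jeulin and Yor, semimartingales are preserved under the progressive enlargement with an honest time. The theorem holds for every probability measure and for every larger reference filtration. We prove converses to both statements. A random time preserves the semimartingales of every larger filtration if and only if it coincides almost surely with one of countably many honest times. The same condition characterizes the Brownian functionals that have a version preserving semimartingales under every law on the path space. We express this condition as an integral test for the conditional distribution of the random time, and we prove the corresponding converses to Jacod's theorem on countable initial enlargements. The results are applied to pseudo-honest and pseudo-initial times and to models of default and insider information.

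\medskip\noindent{\small{\bf Mathematics Subject Classification (2020)}: 60G07, 60G44, 60G48, 91G40}
\end{abstract}

\section{Introduction}

Li and Rutkowski \cite{LR} extended the theory of honest times to other random times, under assumptions on their conditional distributions. Here we determine how far that theory extends when the model is not fixed. Let $(\Omega,\F,\P)$ be a complete probability space carrying a filtration $\ff$ with the usual conditions, and let $\tau$ be a random time with values in $[0,\infty]$.

\begin{defi}
The {\it progressive enlargement} $\kk^\tau$ and the {\it initial enlargement} $\kk^*$ of a filtration $\kk$ are given by
$$
\K^\tau_t=\bigcap_{s>t}\big(\K_s\vee\sigma(\tau\wedge s)\big),\qquad \K^*_t=\bigcap_{s>t}\big(\K_s\vee\sigma(\tau)\big).
$$
The {\it hypothesis} $(H')$ holds for two nested filtrations if every semimartingale of the smaller one is a semimartingale of the larger one.
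\end{defi}

We call a finite random time {\it honest} if it is the end $\sup\Gamma$ of an optional set $\Gamma$, where $\sup\emptyset=0$. Two results from 1978 lie at the origin of the subject:

\smallskip\noindent
(a) if $\tau$ is honest, then $(H')$ holds for $\ff$ and $\ff^\tau$ (Barlow \cite{B}, Yor \cite{Y1}, Jeulin and Yor \cite{JY});

\noindent
(b) if $\tau$ takes countably many values, then $(H')$ holds for $\ff$ and $\ff^*$ (Jacod; see Meyer \cite{M}).

\smallskip
Later criteria include the density hypothesis of Jacod \cite{Jac}, used for progressive enlargements by Jeanblanc and Le Cam \cite{JL} and El Karoui et al.\ \cite{EJJ}, and the pseudo-honest and pseudo-initial times of \cite{LR}. These criteria are statements about a conditional distribution, so they refer to one measure and one filtration. Results (a) and (b) are of a different nature. An end of an optional set remains one under any other measure and in any larger filtration. Consequently, an honest time can be added to a model whose law is uncertain, or whose agents hold further information of an unknown kind. We show that there is essentially no other way to obtain this stability.

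\begin{defi}
A random time $\tau$ is {\it $\sigma$-honest} if there are honest times $g_1,g_2,\dots$ such that $\tau\in\{g_1,g_2,\dots\}$ a.s.\ on $\{\tau<\infty\}$. It is {\it conditionally discrete} if there are $\F_0$-measurable random times $\zeta_1,\zeta_2,\dots$ such that $\tau\in\{\zeta_1,\zeta_2,\dots\}$ a.s.
\end{defi}

No restriction is placed on the index $n$ for which $\tau=g_n$. For instance, any random choice of a local maximum of a Brownian path is $\sigma$-honest. So are the {\it thin times}, which are covered by countably many stopping times; they go back to Dellacherie and Meyer \cite{DM} and were studied by Aksamit et al.\ \cite{ACJ}.

Our main results, Theorems \ref{main1} and \ref{main2}, show that the following properties are equivalent.
\begin{enumerate}
\item The time $\tau$ is $\sigma$-honest.
\item The hypothesis $(H')$ holds for $\kk$ and $\kk^\tau$, for every filtration $\kk\supset\ff$ on every extension of the probability space.
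\item Almost surely on $\{\tau<\infty\}$,
$$
\int_{(\tau,\tau+\epsilon]}\frac{dA_t}{\P(\tau=u\,|\,\F_t)|_{u=\tau}}<\infty\quad\text{for some }\epsilon>0,
$$
where $A$ is the dual optional projection of $\I_{\{\tau\le t\}}$.
\item (On the path space, when $\P$ is the Wiener measure or any other law that is non-degenerate in the sense of Definition \ref{nondeg}.) The hypothesis $(H')$ holds for the progressive enlargement under every law carried by a suitable set of full $\P$-measure.
\end{enumerate}
For the initial enlargement, the analogues of properties 2 and 4 are equivalent to $\tau$ being conditionally discrete. In Theorem \ref{main1} we make no assumption on $\ff$ or $\tau$, such as continuity of martingales or avoidance of stopping times. We stress that these theorems do not characterize $(H')$ in a single fixed model.

That property 1 implies properties 2 and 4 follows quickly from (a), by the patching argument familiar from (b) and from thin times. The integral test and the converse implications are, to our knowledge, new. The closest earlier converses keep the model fixed and concern stronger conclusions than $(H')$. Yor \cite{Y2} and Aksamit \cite{A} characterize by an entropy the discrete enlargements that satisfy certain $H^p$-inequalities, and Imkeller and Perkowski \cite{IP} relate Jacod's condition to universal supermartingale densities. Known characterizations of honest times (Jeulin \cite[Chapter V]{Jeu}, Kardaras \cite{K}) use the Az\'ema supermartingale or maxima of local martingales, rather than $(H')$.

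The idea of the proof is as follows. If the integral above diverges, then shortly after $\tau$ an observer of $\ff$ hesitates between a great many possible values of $\tau$. A signal that resolves this hesitation digit by digit is a sequence of fair coin tosses for that observer, while an observer of $\ff^\tau$ predicts every toss. A single counterexample requires infinitely many such signals, closer and closer to $\tau$. The difficulty is that an early signal betrays $\tau$ and so spoils the later ones. We prevent this by hiding $\tau$ among finitely many replicas. On the path space, the signals are then written into the trajectory itself by changes of measure.

Section \ref{s2} collects the facts we need about conditional distributions, and Section \ref{s3} is devoted to the integral test. The signals are constructed in Section \ref{s4}, and the main theorems are proved in Section \ref{s5}. In Section \ref{s6}, we examine the classes of random times introduced in \cite{LR} and draw some consequences for financial modeling.

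\section{Random Times and Conditional Distributions}\label{s2}

We use the conventions $1/0=\infty$ and $0\cdot\infty=0$. Relations between events are understood up to null sets. When the probability space is extended, filtrations are lifted to the extension and completed. Note that if $Y$ takes finitely many values, then $(\F_t\vee\sigma(Y))_{t\ge0}$ is right-continuous.

\subsection{Atoms of Conditional Distributions}

Let us regularize the martingales $\E(\varphi(\tau)\,|\,\F_t)$ for $\varphi$ in a countable dense subset of $C([0,\infty])$. This gives a version $(\mu_t)_{t\ge0}$ of the conditional laws of $\tau$ that is c\`adl\`ag for the weak topology. We set
$$
F_{u,t}=\mu_t([0,u]),\qquad p_t(u)=\mu_t(\{u\}).
$$
The map $p$ is $\mathcal B\otimes\mathcal O(\ff)$-measurable, where $\mathcal O(\ff)$ is the optional $\sigma$-field. If $f\ge0$ is any such map then, by the monotone class theorem, $\int f_t(u)\,\mu_t(du)$ is the optional projection of $f_t(\tau)$. Hence, for every adapted increasing process $V$,
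\begin{equation}\label{proj}
\E\int f_t(\tau)\,dV_t=\E\int\Big(\int f_t(u)\,\mu_t(du)\Big)dV_t .
\end{equation}
The dual optional projection $A$ of $\I_{\{\tau\le t\}}$ satisfies $\E(X_\tau\I_{\{\tau<\infty\}})=\E\int_{[0,\infty)}X_t\,dA_t$ for optional $X\ge0$. In particular, $\E A_\infty\le1$. Since singletons are closed, the portmanteau theorem gives, for all $u$ and $t$,
\begin{equation}\label{usc}
\limsup_{s\downarrow t}p_s(u)\le p_t(u).
\end{equation}

The atoms of $\mu_r$ are found among its quantiles of rational order, which form a sequence of $\F_r$-measurable random variables. For any $\F_r$-measurable $\zeta$, the process $(p_t(\zeta))_{t\ge r}$ is the c\`adl\`ag version of the martingale $\P(\tau=\zeta\,|\,\F_t)$. In particular, $p_r(\tau)>0$ a.s.\ on $\{\tau=\zeta\}$. A non-negative martingale is absorbed at zero. Therefore, outside a null set, for all $u$, all rational $r$ and all $t\ge s\ge r$,
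\begin{equation}\label{absorb}
p_r(u)>0\ \text{ and }\ p_t(u)>0\quad\Longrightarrow\quad p_s(u)>0 .
\end{equation}

\subsection{Residual Events}

\begin{defi}
The {\it residual event} $B(\tau)$ is the complement in $\{\tau<\infty\}$ of the essential union of the events $\{\tau=g\}$, where $g$ is honest. Likewise, $B^*(\tau)$ is the complement of the essential union of the events $\{\tau=\zeta\}$, where $\zeta$ is an $\F_0$-measurable random time.
\end{defi}

Thus $\tau$ is $\sigma$-honest if and only if $\P(B(\tau))=0$, and conditionally discrete if and only if $\P(B^*(\tau))=0$. By the preceding subsection, $B^*(\tau)=\{p_0(\tau)=0\}\subset\{\tau<\infty\}$.

A {\it tracker} is a family $\gamma=(\gamma_q)$ of $\F_q$-measurable random variables in $[0,\infty)$, indexed by the rationals $q>0$. We write
$$
E(\gamma)=\{\tau<\infty\text{ and, for some }\epsilon>0,\ \gamma_q=\tau\text{ for all rational }q\in(\tau,\tau+\epsilon)\}.
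$$

\begin{lem}\label{track}
The event $\{\tau<\infty\}\setminus B(\tau)$ is the essential union of the events $E(\gamma)$.
\end{lem}

\begin{proof}
If $g=\sup\Gamma$, then $\gamma_q=\sup(\Gamma\cap[0,q])$ is a tracker and $\{\tau=g\}\subset E(\gamma)$. Conversely, fix a tracker $\gamma$ and a rational $r>0$. The process
$$
\bar\gamma_t=\inf_{s>t}\ \sup_{q\le s\wedge r}(\gamma_q\wedge q)
$$
is adapted and right-continuous, so $g_r=\sup\{t\le r:\bar\gamma_t=t\}$ is honest. If $\tau<r$ and $\gamma_q=\tau$ for all rational $q\in(\tau,r]$, then $\bar\gamma_t=\tau$ for all $t\ge\tau$, and thus $g_r=\tau$. Hence $E(\gamma)\subset\bigcup_r\{\tau=g_r\}$.
\end{proof}

\begin{lem}\label{inv}
(i) The events $B(\tau)$ and $B^*(\tau)$ are unchanged if $\P$ is replaced by an equivalent measure or if the space is extended. They are also unchanged if $\ff$ is replaced by a filtration between $\ff$ and $(\F_t\vee\sigma(Y))_{t\ge0}$, where $Y$ takes finitely many values.

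\noindent(ii) If $\rho$ is another random time, then $B(\tau)$ and $B(\rho)$ coincide on $\{\tau=\rho\}$, and so do $B^*(\tau)$ and $B^*(\rho)$.
\end{lem}

\begin{proof}
We use Lemma \ref{track} for $B$ and the definition for $B^*$. Both descriptions depend on $\P$ only through its null sets. On an extension, every $\F_q$-measurable variable is a.s.\ equal to one defined on $\Omega$. A variable measurable with respect to $\F_q\vee\sigma(Y)$ agrees on each event $\{Y=y\}$ with an $\F_q$-measurable one. This proves (i), and (ii) is clear.
\end{proof}

\section{An Integral Test for $\sigma$-Honest Times}\label{s3}

\begin{theorem}\label{test}
For any random time $\tau$,
\begin{equation}\label{itest}
\{\tau<\infty\}\setminus B(\tau)=\Big\{\tau<\infty,\ \int_{(\tau,\tau+\epsilon]}\frac{dA_t}{p_t(\tau)}<\infty\text{ for some }\epsilon>0\Big\}.
\end{equation}
On this event, $\int_{(\tau,\infty)}dV_t/p_t(\tau)<\infty$ a.s.\ for every adapted increasing process $V$ with $\E V_\infty<\infty$.
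\end{theorem}

\begin{proof}
Let $g=\sup\Gamma$ be honest. The process $\gamma_t=\sup(\Gamma\cap[0,t))$ is adapted and left-continuous, and it equals $g$ for $t>g$. By \eqref{proj},
$$
\E\Big(\I_{\{\tau=g\}}\int_{(\tau,\infty)}\frac{dV_t}{p_t(\tau)}\Big)\le\E\int\frac{\I_{\{\tau=\gamma_t\}}}{p_t(\gamma_t)}\,dV_t\le\E V_\infty .
$$
This proves the last assertion and the inclusion $\subset$ in \eqref{itest}. For the opposite inclusion, let $E$ denote the right-hand side of \eqref{itest}.

\smallskip\noindent{\it Step 1.} The set $\Gamma=\{t:A_t>A_{t-1/n}\text{ for all }n\}$, where $A=0$ at negative times, is optional and carries $dA$. Hence $\tau\in\Gamma$ a.s.\ on $\{\tau<\infty\}$. If $A_q=A_\tau$ for some rational $q>\tau$, then $\tau$ is the end of $\Gamma\cap[0,q]$. It thus suffices to consider the part $E'$ of $E$ on which $A_q>A_\tau$ for all $q>\tau$.

\smallskip\noindent{\it Step 2.} For fixed $r$, conditioning on $\F_r$ gives
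$$
\E\Big(\I_{\{p_r(\tau)=0\}}\int_{[0,r]}\I_{\{p_s(\tau)>0\}}\,dA_s\Big)=\E\int_{[0,r]}\mu_r\big(\{u:p_r(u)=0,\ p_s(u)>0\}\big)\,dA_s=0,
$$
because the set in braces is countable and contains no atom of $\mu_r$. On $E'\cap\{\tau<r\}$ the integral on the left is strictly positive. Hence, a.s.\ on $E'$, we have $p_r(\tau)>0$ for all rational $r>\tau$.

\smallskip\noindent{\it Step 3.} For $u<t$, put $I_t(u)=\int_{(u,t]}dA_s/p_s(u)$. The process
$$
n_t=\#\{u<t:p_t(u)>0,\ I_t(u)\le1\}=\int\frac{\I_{\{u<t,\ p_t(u)>0,\ I_t(u)\le1\}}}{p_t(u)}\,\mu_t(du)
$$
is optional. We count the same pairs of times in two ways, using first the definition of $A$ and then \eqref{proj}:
$$
\E\big(n_\tau\I_{\{\tau<\infty\}}\big)=\E\int n_t\,dA_t\le\E\int_{(\tau,\infty)}\I_{\{I_t(\tau)\le1\}}\frac{dA_t}{p_t(\tau)}\le1 .
$$
In particular, $n_\tau<\infty$ a.s.\ on $\{\tau<\infty\}$.

\smallskip\noindent{\it Step 4.} For rational $q$, consider the set
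$$
S_q=\{u<q:\ I_q(u)\le1\text{ and }p_r(u)>0\text{ for all rational }r\in(u,q]\}.
$$
It consists of atoms of $\mu_q$, and membership of each quantile of $\mu_q$ is $\F_q$-measurable. For $k\ge0$, let $\gamma^k_q$ be the element of $S_q$ that has exactly $k$ smaller elements in $S_q$, or $0$ if there is none. Each $\gamma^k$ is a tracker.

On $E'$ we have $I_q(\tau)\to0$ as $q\downarrow\tau$. By Step 2, it follows that $\tau\in S_q$ for all $q>\tau$ close enough to $\tau$. For $q>\tau$, the set $S_q\cap[0,\tau)$ decreases as $q$ increases. By \eqref{absorb}, each of its elements $u$ satisfies $p_\tau(u)>0$, and clearly $I_\tau(u)\le1$. Its cardinality is therefore monotone in $q$ and bounded by $n_\tau$. Hence it equals a constant $k$ for all $q>\tau$ close enough to $\tau$. We conclude that $E'\subset\bigcup_kE(\gamma^k)$, and Lemma \ref{track} completes the proof.
\end{proof}

\begin{rem}
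The integral in \eqref{itest} compares the rate $dA_t$ at which new candidates for $\tau$ appear with the weight $p_t(\tau)$ of the true one. Example \ref{tour} shows that the test is strictly stronger than the requirement that the weights be positive.
\end{rem}

\section{Enlargements with Finite Signals}\label{s4}

The two enlargements will be treated together. We write $\wt\kk$ for either $\kk^\tau$ or $\kk^*$, and $B$ for $B(\tau)$ or $B^*(\tau)$, respectively. In this section we assume that $\P(B)>0$, and we fix $c>0$ and an integer $T$ such that
\begin{equation}\label{cT}
\P(B\cap\{\tau<T\})>c .
\end{equation}

\subsection{Tests for the Hypothesis $(H')$}

The {\it bias} of a bounded random variable $f$ at time $s$ is $b_\kk(f,s)=\E\,|\E(f\,|\,\K_s)|$. It increases with the $\sigma$-field $\K_s$.

\begin{defi}\label{deftest}
An {\it $\eta$-test} for $\kk$ consists of rational times $r_1<s_1<r_2<\dots<s_m<r_{m+1}$ in $[0,T]$, of $\K_{r_{i+1}}$-measurable variables $e_i$ with finitely many values, and of $\wt\K_{r_i}$-measurable variables $h_i\in\{-1,0,1\}$, such that
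\begin{equation}\label{testeq}
\E\sum_ie_i^2<\eta,\qquad\sum_ib_\kk(e_i,s_i)<\eta,\qquad\P\Big(\sum_ih_ie_i\ge1\Big)>c .
\end{equation}
A {\it weak $\eta$-test} is defined in the same way, but with non-strict inequalities and with $b_\kk(e_i,r_i)$ in place of $b_\kk(e_i,s_i)$.
\end{defi}

Tests survive small perturbations of the model, and weak tests will be obtained from them in the limit. We use the Bichteler--Dellacherie theorem (see \cite{P}): an adapted c\`adl\`ag process is a semimartingale if and only if, on each bounded interval, the integrals of elementary predictable processes bounded by $1$ form a set that is bounded in probability. The use of uniform boundedness in the study of $(H')$ is classic (see \cite[Chapter II]{Jeu}).

\begin{lem}\label{fail}
If $\kk$ has a weak $\eta$-test for every $\eta>0$, then $(H')$ fails for $\kk$ and $\wt\kk$.
\end{lem}

\begin{proof}
Suppose that $(H')$ holds. For $\xi\in L^2$ let $M^\xi_t=\E(\xi\,|\,\K_t)$. For elementary $\wt\kk$-predictable $H$ with $|H|\le1$, the maps $\xi\mapsto(H\cdot M^\xi)_T$ are linear and continuous from $L^2$ to $L^0$. They are pointwise bounded, and hence equicontinuous by the Banach--Steinhaus theorem \cite[Theorem 2.6]{R}.

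Given a weak $\eta$-test, take $\xi=\sum_i\big(e_i-\E(e_i\,|\,\K_{r_i})\big)$ and $H=\sum_ih_i\I_{(r_i,r_{i+1}]}$. Then $\E\xi^2\le\eta$ and
$$
(H\cdot M^\xi)_T\ge\sum_ih_ie_i-\sum_i|\E(e_i\,|\,\K_{r_i})| .
$$
The right-hand side is at least $1/2$ with probability at least $c-2\eta$. For small $\eta$ this contradicts equicontinuity.
\end{proof}

\subsection{Replicas of a Random Time}

The next lemma shows that $\tau$ can be placed in a finite list which says almost nothing about any prescribed finite family of random variables.

\begin{lem}\label{replica}
Let $f$ be a bounded $\F$-measurable random vector, let $s_1<\dots<s_m$, and let $\theta>0$. On $\Omega\times[0,1]$ there is a random vector $R$ with values in $[0,\infty]^C$, for some integer $C$, such that $\tau$ is always one of the coordinates of $R$ and
$$
\big|\E(f\,|\,\F_{s_i}\vee\sigma(R))-\E(f\,|\,\F_{s_i})\big|\le\theta\quad\text{a.s.},\qquad i=1,\dots,m .
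$$
\end{lem}

\begin{proof}
Write $\F_{s_{m+1}}$ for $\F$, and set $f^i=\E(f\,|\,\F_{s_i})$. For $i\le m$, choose an $\F_{s_{i+1}}$-measurable vector $\xi_i$ with finitely many values such that $|\xi_i-f^{i+1}|\le\theta/(2m)$.

We define random vectors by backward induction, starting from $R_{m+1}=\tau$. Given $R_{i+1}$, choose $\F_{s_i}$-measurable random probability measures $\nu^x$, one for each value $x$ of $\xi_i$, such that $\nu^{\xi_i}$ is the conditional law of $R_{i+1}$ given $\F_{s_i}\vee\sigma(\xi_i)$. Let $R_i=(R_i^x)_x$, where $R_i^x=R_{i+1}$ for $x=\xi_i$. For $x\ne\xi_i$, the vector $R_i^x$ is drawn from $\nu^x$ by means of its own fresh uniform variable. Given $\F_{s_i}\vee\sigma(\xi_i)$, the law of $R_i$ is $\bigotimes_x\nu^x$. Thus $R_i$ and $\xi_i$ are conditionally independent given $\F_{s_i}$.

Put $R=R_1$. It has $\tau$ among its coordinates. It is a function of $R_i$, of $\F_{s_i}$-measurable variables, and of the uniform variables used to construct $R_{i-1},\dots,R_1$. The latter are independent of $\F\vee\sigma(R_i)$. Hence
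$$
\E(\xi_i\,|\,\F_{s_i}\vee\sigma(R))=\E(\xi_i\,|\,\F_{s_i}).
$$
Let $d_i$ be the $L^\infty$-norm of $\E(f\,|\,\F_{s_i}\vee\sigma(R))-f^i$. The last identity and the tower property give $d_i\le d_{i+1}+\theta/m$. Since $d_{m+1}=0$, the lemma follows.
\end{proof}

\subsection{Construction of Signals}

We extract fair signs from a random time by the usual randomized quantile transform. Let $w_j(x)=(-1)^{\lfloor2^jx\rfloor}$.

\begin{lem}\label{signs}
Let $\nu$ be the conditional law of a random time $\rho$ given a $\sigma$-field $\HH$, and let $U$ be uniform on $[0,1]$ and independent of $\HH\vee\sigma(\rho)$. Put $\Phi(u)=\nu([0,u))$ and $\Theta=\Phi(\rho)+U\nu(\{\rho\})$. Then the $w_j(\Theta)$ are independent symmetric signs, independent of $\HH$. For any $\HH$-measurable $\alpha\ge0$,
$$
\P\big(\nu(\{\rho\})\le\alpha,\ w_j(\Theta)\ne w_j(\Phi(\rho))\text{ for some }j\le k\,\big|\,\HH\big)\le2^k\alpha .
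$$
\end{lem}

\begin{proof}
Given $\HH$, the variable $\Theta$ is uniform. On the event in question, the interval $(\Phi(\rho),\Theta]$ has length at most $\alpha$ and contains a multiple of $2^{-k}$. Hence $\Theta$ modulo $2^{-k}$ lies in $[0,\alpha]$.
\end{proof}

\begin{defi}
A {\it finite signal} is a sequence of {\it symbols} $Y_1,\dots,Y_L\in\{-1,0,1\}$, together with rational times $0<v_1<\dots<v_L$. The associated filtration is $\K_t=\F_t\vee\sigma(Y_l:v_l\le t)$.
\end{defi}

The following proposition is the main step. It produces a new test and leaves earlier tests almost intact.

\begin{pro}\label{step}
Let $(f_a,s_a)$ be finitely many pairs, each formed by a bounded random variable and a time, and let $\eta,\theta>0$. On $\Omega\times[0,1]$ there is a finite signal whose filtration $\kk$ has an $\eta$-test and satisfies
\begin{equation}\label{protect}
b_\kk(f_a,s_a)\le b_\ff(f_a,s_a)+\theta\quad\text{for all }a .
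\end{equation}
\end{pro}

\begin{proof}
{\it Step 1: cells and blocks.} Apply Lemma \ref{replica} to the vector $(f_a)$ and the times $s_a$. This gives $R$, with $C$ coordinates. Fix an integer $k>C/\eta$, and define $\kappa>0$ by $\P(B\cap\{\tau<T\})=c+3\kappa$.

Divide $[0,T)$ into $N$ left-closed intervals $J_1,\dots,J_N$ of equal length, called {\it cells}. Let $\rho_n$ be the smallest coordinate of $R$ in $J_n$, or $\infty$ if there is none. We take $N$ so large that, outside an event of probability less than $\kappa$, no coordinate of $R$ different from $\tau$ lies in the same cell as $\tau$. The events $B_n=B\cap\{\tau=\rho_n<\infty\}$ are then disjoint, and
\begin{equation}\label{Bn}
\sum_n\P(B_n)>c+2\kappa .
\end{equation}
All further randomization is drawn from a family $\mathcal U$ of independent uniform variables, independent of $\F\vee\sigma(R)$. A fresh member of $\mathcal U$ is used each time.

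The symbols will come in successive {\it blocks}. A block of the cell $J_n$ is specified by a rational time $t\in(0,T)$ and an event $D\subset\{\rho_n<\infty\}$ belonging to $\F_t\vee\sigma(R,\mathcal U)$. Let $\HH$ be generated by $\F_t$, by $D$, and by the symbols of all preceding blocks. Apply Lemma \ref{signs} to $\rho_n$ and $\HH$. The block consists of the $k+1$ symbols
$$
\I_D,\quad\I_Dw_1(\Theta),\ \dots,\ \I_Dw_k(\Theta).
$$
The last $k$ of these are its {\it signs}. The {\it guess} for the $j$th sign is $\I_D\I_{\{\tau\in J_n\}}w_j(\Phi(\tau))$, multiplied by $\I_{\{\tau<t\}}$ in the progressive case. It is measurable with respect to $\wt\F_t\vee\HH$.

We will construct finitely many blocks, with non-decreasing times, such that for every $n$:

\smallskip\noindent
(A) the events $D$ of the blocks of $J_n$ are disjoint;

\noindent
(B) on $B_n$, outside an event of probability at most $2\kappa/N$, one of these events occurs and all $k$ guesses of that block are correct.

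\smallskip\noindent{\it Step 2: the progressive case.} We treat the cells from left to right. Fix $n$ and write $\rho=\rho_n$. Let $\ff'$ be the initial enlargement of $\ff$ with the symbols of the earlier cells. In this step, $\mu$, $p$ and $A$ refer to $\rho$ and $\ff'$. By Lemma \ref{inv} and Theorem \ref{test}, a.s.\ on $B_n$,
\begin{equation}\label{div}
\int_{(\rho,\rho+\epsilon]}\frac{dA_s}{p_s(\rho)}=\infty\quad\text{for all }\epsilon>0 .
\end{equation}
Let $t_0<\dots<t_m$ be equally spaced, with $J_n=[t_0,t_m)$. For $1\le i<m$ put
$$
\Delta_i=A_{t_i}-A_{t_{i-1}},\qquad\lambda_i(u)=\I_{\{u<t_i\}}\frac{\Delta_i}{p_{t_i}(u)} .
$$
If $t(s)$ is the first grid point in $[s,\infty)$, then on $B_n$
$$
\sum_i\lambda_i(\rho)\ge\int_{(\rho,t_{m-1}]}\frac{dA_s}{p_{t(s)}(\rho)} .
$$
By \eqref{usc}, Fatou's lemma and \eqref{div}, this tends to infinity with $m$. Set $\Lambda=2^kN/\kappa$, and fix $m$ such that $\P(B_n\cap\{\sum_i\lambda_i(\rho)<\Lambda\})\le\kappa/N$.

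Put $W_0=0$ and $W_i=1\wedge\Lambda^{-1}(\lambda_1+\dots+\lambda_i)$. With a fresh uniform variable $U$, the blocks of $J_n$ are given by the times $t_i$ and the events
$$
D_i=\{W_{i-1}(\rho)<U\le W_i(\rho)\}\subset\{\rho<t_i\},\qquad1\le i<m .
$$
These events are disjoint, and one of them occurs when $\sum_i\lambda_i(\rho)\ge\Lambda$.

On $D_i$, the symbols of the earlier blocks of $J_n$ all vanish. Thus $\HH$ and $\F'_{t_i}$ have the same trace on $D_i$, and on this event
$$
\nu(du)=z_i^{-1}\big(W_i(u)-W_{i-1}(u)\big)\,\mu_{t_i}(du),\qquad z_i=\P(D_i\,|\,\F'_{t_i}).
$$
Since $(W_i-W_{i-1})\,p_{t_i}\le\Delta_i/\Lambda$, every atom of $\nu$ has mass at most $\Delta_i/(\Lambda z_i)$. By Lemma \ref{signs}, the probability that $B_n\cap D_i$ occurs and some guess of this block is wrong is at most $2^k\E\Delta_i/\Lambda$. The sum of these bounds over $i$ is at most $2^k/\Lambda=\kappa/N$. This proves (B).

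\smallskip\noindent{\it Step 3: the initial case.} We use one block for each cell, with $D=\{\rho_n<\infty\}$. All blocks have the same time $t$. There are $L=N(k+1)$ symbols in total. Put $\alpha=2^{-k}\kappa/N$ and $x=3^{-L}\kappa/(2N)$, and let $p^n$ denote the conditional atoms of $\rho_n$ in $\ff$. By Lemma \ref{inv}, $p^n_0(\rho_n)=0$ on $B_n$. By \eqref{usc}, we may therefore choose $t$ so small that
$$
\P\big(B_n\cap\{p^n_t(\rho_n)>\alpha x\}\big)\le\kappa/(2N)\quad\text{for all }n .
$$
For the $n$th block we have $\HH=\F_t\vee\sigma(Y)$, where $Y$ takes at most $3^L$ values. With $\pi(y)=\P(Y=y\,|\,\F_t)$, we get
$$
\nu(\{\rho_n\})\le p^n_t(\rho_n)/\pi(Y),\qquad\P(\pi(Y)<x)\le3^Lx=\kappa/(2N).
$$
Hence $\nu(\{\rho_n\})\le\alpha$ on $B_n$, outside an event of probability at most $\kappa/N$. Since $2^k\alpha=\kappa/N$, Lemma \ref{signs} yields (B).

\smallskip\noindent{\it Step 4: the signal and the test.} List all symbols in order as $Y_1,\dots,Y_L$. If $Y_l$ belongs to a block with time $t$, put $v_l=t+l\delta$. Here $\delta>0$ is rational and so small that $v_L\le T$. The symbols themselves do not depend on $\delta$.

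By induction, the symbols of a block with time $t$ are $\F_t\vee\sigma(R,\mathcal U)$-measurable. Thus $\K_s\subset\F_s\vee\sigma(R,\mathcal U)$ for all $s$. Since $\mathcal U$ is independent of $\F\vee\sigma(R)$, Lemma \ref{replica} gives \eqref{protect}.

The test has one term for each sign $Y_l$. We take $r=v_l-\delta$, $s=v_l-\delta/2$ and $e=Y_l/k$, and we let $h$ be the guess for $Y_l$. The last time of the test is $v_L$. The measurability requirements of Definition \ref{deftest} are satisfied. At most $C$ of the times $\rho_n$ are finite, so (A) gives $\sum e^2\le C/k<\eta$.

Next, $\K_s=\F_s\vee\sigma(Y_1,\dots,Y_{l-1})$. As $\delta\downarrow0$, reverse martingale convergence and Lemma \ref{signs} give
$$
\E(Y_l\,|\,\K_s)\longrightarrow\E\big(Y_l\,|\,\F_t\vee\sigma(Y_1,\dots,Y_{l-1})\big)=0\quad\text{in }L^1 .
$$
The sum of the biases is thus less than $\eta$ for small $\delta$.

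Finally, on $B_n$ the guesses of all other cells vanish. Hence $\sum he=1$ on the event described in (B). By \eqref{Bn}, the union of these events has probability greater than $c$.
\end{proof}

\section{Stability of the Hypothesis $(H')$}\label{s5}

\subsection{Arbitrary Reference Filtrations}

\begin{theorem}\label{main1}
For any random time $\tau$, the following conditions are equivalent:

\noindent(i) the hypothesis $(H')$ holds for $\kk$ and $\kk^\tau$, for every filtration $\kk\supset\ff$ satisfying the usual conditions on any extension of $(\Omega,\F,\P)$;

\noindent(ii) $\tau$ is $\sigma$-honest;

\noindent(iii) a.s.\ on $\{\tau<\infty\}$, we have $\int_{(\tau,\tau+\epsilon]}dA_t/p_t(\tau)<\infty$ for some $\epsilon>0$.

\smallskip\noindent
Condition (i) with $\kk^*$ in place of $\kk^\tau$ holds if and only if $\tau$ is conditionally discrete.
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Theorem \ref{test}.

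Assume (ii), and let $X$ be a $\kk$-semimartingale. Each $g_n$ is honest for $\kk$, so $X$ is a $\kk^{g_n}$-semimartingale by the theorem of Barlow, Jeulin and Yor. The filtrations $\kk^\tau$ and $\kk^{g_n}$ have the same trace on $\{\tau=g_n\}$, and $\kk^\tau$ and $\kk$ have the same trace on $\{\tau=\infty\}$. On a bounded interval, the elementary $\kk^\tau$-integrals of $X$ with integrands bounded by $1$ are thus bounded in probability on each of countably many events that cover the space. They are then bounded in probability, which proves (i). The initial case is the same, since $\kk^*$ and $\kk$ have the same trace on $\{\tau=\zeta_n\}$.

Conversely, suppose that $\P(B)>0$, and fix $c$ and $T$ as in \eqref{cT}. Put $\kk^0=\ff$. We obtain $\kk^n$, on $\Omega\times[0,1]^n$, by applying Proposition \ref{step} to $\kk^{n-1}$ with $\eta=1/n$. This is possible because, by Lemma \ref{inv}, the event $B$ is the same for all these filtrations. For the pairs $(f_a,s_a)$ we take the pairs $(e_i,s_i)$ of the $n-1$ tests already constructed. We choose $\theta$ so small that all of them remain tests for $\kk^n$.

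On $\Omega\times[0,1]^{\mathbb N}$, let $\kk$ be the usual augmentation of the filtration $(\bigvee_n\K^n_t)_{t\ge0}$. For $r<s$ we have $\K_r\subset\bigvee_n\K^n_s$ up to null sets. By martingale convergence, the $j$th test satisfies
$$
\sum_ib_\kk(e_i,r_i)\le\lim_{n\to\infty}\sum_ib_{\kk^n}(e_i,s_i)\le1/j .
$$
It is thus a weak $1/j$-test for $\kk$. By Lemma \ref{fail}, the hypothesis $(H')$ fails for $\kk$ and $\wt\kk$.
\end{proof}

\subsection{Arbitrary Probability Measures}

We now keep the information fixed and vary the measure. Let $\Omega$ be the Polish space of continuous, or of c\`adl\`ag, paths in $\mathbb R^d$. Let $X$ be the coordinate process and $\F^o_t=\sigma(X_s:s\le t)$. The time $\tau$ is a Borel function on $\Omega$. Under a law $\Q$, all notions refer to the usual $\Q$-augmentation $\ff$ of $(\F^o_t)$.

\begin{defi}\label{nondeg}
A law is {\it non-degenerate} if, for all $s<t$, the conditional law of the stopped path $X_{\cdot\wedge t}$ given $\F^o_s$ has a.s.\ no atoms.
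\end{defi}

By the quantile transform, an equivalent requirement is that for all $s<t$ there is an $\F^o_t$-measurable uniform variable independent of $\F^o_s$. It is therefore enough to check rational $s$ and $t$. The property is invariant under equivalent changes of measure. It holds for the Wiener measure and for every L\'evy process whose increments have no atoms.

\begin{theorem}\label{main2}
Let $\P$ be a non-degenerate law. The following conditions are equivalent:

\noindent(i) $\tau$ is $\sigma$-honest under $\P$;

\noindent(ii) there is a Borel set $\Omega_0$ with $\P(\Omega_0)=1$ such that $(H')$ holds for $\ff$ and $\ff^\tau$ under every law $\Q$ carried by $\Omega_0$;

\noindent(iii) condition (ii) holds with $\Q$ restricted to non-degenerate laws.

\smallskip\noindent
The same is true with $\ff^*$ in place of $\ff^\tau$ and ``conditionally discrete'' in place of ``$\sigma$-honest''.
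\end{theorem}

The proof uses the following lemma, which writes a signal into remote digits of the trajectory.

\begin{lem}\label{encode}
Let $\Q$ be non-degenerate. Let $Y=(Y_l)_{l\le L}$ be a finite signal on $\Omega\times[0,1]$, with times $v_l$ and filtration $\kk$, and let $\mathcal S$ be a finite set of times. There are laws $\Q^j\sim\Q$ and vectors $Z^j\in\{-1,0,1\}^L$, with $Z^j_l$ measurable with respect to $\F^o_{v_l}$, such that, as $j\to\infty$,
$$
\E_{\Q^j}f(\cdot,Z^j)\to\E f(\cdot,Y),\qquad b^{\Q^j}_\ff\big(f(\cdot,Z^j),s\big)\to b_\kk\big(f(\cdot,Y),s\big)
$$
for every bounded Borel function $f$ on $\Omega\times\{-1,0,1\}^L$ and every $s\in\mathcal S$. The right-hand sides are computed under the product of $\Q$ and Lebesgue measure.
\end{lem}

\begin{proof}
Choose $\delta>0$ so small that no interval $[v_l-\delta,v_l)$ contains $0$, a point of $\mathcal S$, or another signal time. Let $U_l$ be uniform, $\F^o_{v_l}$-measurable and independent of $\F^o_{v_l-\delta}$. The $U_l$ are independent. For $s\in\mathcal S$, those with $v_l>s$ are jointly independent of $\F_s$. Let $Z^j_l+1$ be the $j$th ternary digit of $U_l$. With $q(\omega,y)$ denoting the conditional probability of $\{Y=y\}$ given the path, we define
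$$
\varphi^j=3^Lq(\cdot,Z^j)+1/j,\qquad d\Q^j=\frac{\varphi^j}{\E\varphi^j}\,d\Q .
$$

For a fixed $y$, the variables $3^L\I_{\{Z^j=y\}}-1$, $j\ge1$, are i.i.d., bounded and centered. By Bessel's inequality, $\E(3^L\I_{\{Z^j=y\}}g)\to\E g$ for bounded $g$. Taking $g=q(\cdot,y)f(\cdot,y)$ and summing over $y$, we get $\E(\varphi^jf(\cdot,Z^j))\to\E f(\cdot,Y)$. In particular, $\E\varphi^j\to1$, and the first assertion follows.

Now fix $s\in\mathcal S$. Write $y=(y',y'')$, where $y'$ comprises the $L'$ coordinates with $v_l\le s$. The vector $(Z^j)'$ is $\F_s$-measurable, while the sequence $((Z^j)'')_j$ is independent of $\F_s$. Bessel's inequality, applied conditionally on $\F_s$, gives
$$
\E\big(3^{L-L'}\I_{\{(Z^j)''=y''\}}\,g\,\big|\,\F_s\big)\to\E(g\,|\,\F_s)\quad\text{in }L^2
$$
for bounded $g$. Hence, with $g_{y'}=\E(f(\cdot,Y)\I_{\{Y'=y'\}}\,|\,\F_s)$,
$$
\E\big(\varphi^jf(\cdot,Z^j)\,\big|\,\F_s\big)-\sum_{y'}3^{L'}\I_{\{(Z^j)'=y'\}}\,g_{y'}\longrightarrow0\quad\text{in }L^1 .
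$$
The $L^1$-norm of the sum tends to $\sum_{y'}\E|g_{y'}|$, which equals $b_\kk(f(\cdot,Y),s)$. By the Bayes formula, the $L^1$-norm of the first term equals $\E\varphi^j$ times the bias under $\Q^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume (i). By Lemma \ref{track}, there are trackers $\gamma^n$ such that $\Omega_0=\{\tau=\infty\}\cup\bigcup_nE(\gamma^n)$ has full measure. We may take $\gamma^n_q$ to be $\F^o_{q+}$-measurable. Then $\Omega_0$ is Borel, and $\tau$ is $\sigma$-honest under every law carried by $\Omega_0$. Theorem \ref{main1} gives (ii). In the initial case we take $\Omega_0=\bigcup_n\{\tau=\zeta_n\}$, with $\F^o_{0+}$-measurable $\zeta_n$. It is clear that (ii) implies (iii).

Suppose now that $\P(B)>0$, and let $\Omega_0$ be any Borel set of full measure. We fix a Borel version of $B$ and constants $c,T$ as in \eqref{cT}. We will construct a non-degenerate law carried by $\Omega_0$ under which $(H')$ fails.

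For each rational $s$, let $\mathcal C_s$ be a countable algebra generating $\F^o_s$. Let $E_1,E_2,\dots$ enumerate $\bigcup_s\mathcal C_s$. We also enumerate all triples $(s,t,N)$, where $s<t$ are rational and $N\ge1$ is an integer.

\smallskip\noindent{\it Step 1: induction.} We construct laws $\Q_n\sim\P$ and increasing finite algebras $\AA_n$ of Borel sets, starting from $\Q_1=\P$ and $\AA_0=\sigma(\Omega_0)$. Along the way we keep a finite list of strict inequalities, concerning expectations and biases of fixed Borel variables. Once an inequality has been listed, it will hold under all later $\Q_n$. Initially, the list consists of \eqref{cT}.

Suppose that $\Q_n$ and $\AA_{n-1}$ are given, and let $(s,t,N)$ be the $n$th triple. By non-degeneracy, there is an $\F^o_t$-measurable partition $\Pi_1,\dots,\Pi_N$ such that, under $\Q_n$,
\begin{equation}\label{part}
\sum_{a=1}^Nb_\ff\big(\I_{\Pi_a}-1/N,\ s\big)<1/N .
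\end{equation}
Indeed, the left-hand side can be made zero. We add \eqref{part} to the list. For every $E\in\AA_{n-1}$, choose a compact set $E'\subset E$ with $\Q_n(E\setminus E')<2^{-n}$. Let $\AA_n$ be generated by $\AA_{n-1}$, these compact sets, $E_n$, the sets $\Pi_a$, and the variables of all tests constructed so far.

The residual event under $\Q_n$ is still $B$, by Lemma \ref{inv}. We apply Proposition \ref{step} under $\Q_n$ with $\eta=1/n$, to all pairs whose biases occur in the list. We take $\theta$ so small that the listed inequalities also hold for the resulting filtration $\kk$.

Since $\wt\K_r=\wt\F_r\vee\sigma(Y_l:v_l\le r)$, each variable $h_i$ of the new test has the form $h_i(\cdot,Y)$. Here $h_i(\cdot,y)$ is $\wt\F_{r_i}$-measurable and depends only on those $y_l$ with $v_l\le r_i$. The variables $e_i$ have an analogous form. We choose versions measurable with respect to the right-continuous filtrations without completion, so that they are adapted under any law.

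Now replace $Y$ by $Z^j$ and $\Q_n$ by $\Q^j$, as in Lemma \ref{encode}. For large $j$, the law $\Q_{n+1}:=\Q^j$ has three properties. The listed inequalities hold under it. The variables $e_i(\cdot,Z^j)$ and $h_i(\cdot,Z^j)$ form a $1/n$-test for $\ff$ under it. Finally,
\begin{equation}\label{cauchy}
|\Q_{n+1}(E)-\Q_n(E)|<2^{-n}\quad\text{for all }E\in\AA_n .
\end{equation}
We add the inequalities \eqref{testeq} of the new test to the list. This completes the induction.

\smallskip\noindent{\it Step 2: the limit.} By \eqref{cauchy}, the limit $\Q(E)=\lim_n\Q_n(E)$ exists on the algebra $\AA=\bigcup_n\AA_n$ and is finitely additive. For $E\in\AA_{n-1}$, the compact set $E'$ chosen at stage $n$ satisfies $\Q(E\setminus E')\le3\cdot2^{-n}$. Thus $\Q$ is inner regular with respect to the compact sets of $\AA$, and hence countably additive. It extends to a law on $\sigma(\AA)$, which is the Borel $\sigma$-field, and $\Q(\Omega_0)=1$.

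If $f$ is a simple function on $\AA$ and $s$ is rational, then
$$
\E_\Q\big|\E_\Q(f\,|\,\F^o_s)\big|=\sup_{E\in\mathcal C_s}\E_\Q\big(f\,(2\I_E-1)\big)\le\liminf_nb^{\Q_n}_\ff(f,s).
$$
For $r<s$ we have $\F_r\subset\F^o_s$ up to $\Q$-null sets. Therefore the $n$th test is a weak $1/n$-test under $\Q$. The proof of Lemma \ref{fail} uses only the weak tests, so $(H')$ fails under $\Q$.

In the same way, \eqref{part} yields $\E_\Q\max_a\Q(\Pi_a\,|\,\F^o_s)\le2/N$. The largest atom of the conditional law of $X_{\cdot\wedge t}$ given $\F^o_s$ is bounded by this maximum. Since $N$ is arbitrary, $\Q$ is non-degenerate.
\end{proof}

\begin{cor}
A Borel random time satisfies $(H')$ for the progressive enlargement under every non-degenerate law if and only if it is $\sigma$-honest under every non-degenerate law. A Brownian functional has a Borel version whose initial enlargement satisfies $(H')$ under every law if and only if its distribution is discrete.
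\end{cor}

\begin{proof}
The first assertion follows from Theorems \ref{main1} and \ref{main2}. For the second, $\F_0$ is trivial under the Wiener measure, so Theorem \ref{main2} gives necessity. Conversely, a discrete variable has a countably valued Borel version.
\end{proof}

\begin{rem}
Some non-degeneracy is needed in Theorem \ref{main2}. Let $S=\inf\{t:X_t\ne X_0\}$ and $\tau=S/2$. Under any law, martingales stopped at $S$ have finite variation (see \cite{JS}), and $\ff^\tau$ coincides with $\ff$ after $S$. Thus $(H')$ always holds. However, if $X_0$ is constant and $S$ is exponential, then $p_t(\tau)=0$ for $\tau<t<S$, so $\tau$ is not $\sigma$-honest.
\end{rem}

\begin{rem}
If $(H')$ holds under $\P$, the law $\Q$ constructed above cannot be absolutely continuous with respect to $\P$. It does retain any prescribed almost sure property of the paths, such as their quadratic variation. We do not know whether, for the Wiener measure, $\Q$ can always be chosen so that $X$ itself is a semimartingale.
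\end{rem}

\section{Special Cases and Applications}\label{s6}

\subsection{Pseudo-Initial and Pseudo-Honest Times}

We return to a general filtered space. Following \cite{LR}, a time is {\it pseudo-initial} if $F_{u,t}=\int_{[0,u]}m_{s,t}\,dD_s$ for $u\le t$, where $D$ is adapted and increasing and each $(m_{s,t})_{t\ge s}$ is a non-negative martingale. This class contains the times satisfying the density hypothesis. A time is {\it pseudo-honest} if
\begin{equation}\label{HP}
F_{u,s}F_{s,t}=F_{s,s}F_{u,t},\qquad u<s<t .
\end{equation}

\begin{cor}\label{classes}
(i) A pseudo-initial time is $\sigma$-honest if and only if it is thin.

\noindent(ii) A pseudo-honest time is $\sigma$-honest if and only if, for every $t$, the restriction of $\mu_t$ to $[0,t]$ is a.s.\ purely atomic.

\noindent(iii) A pseudo-honest time with $F_{s,t}>0$ for all $0<s\le t$ is $\sigma$-honest if and only if it is thin.
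\end{cor}

\begin{proof}
Thin times are $\sigma$-honest. If $\tau$ is $\sigma$-honest, then on $\{\tau\le t\}$ it equals one of countably many $\F_t$-measurable variables. Hence $p_t(\tau)>0$ a.s.\ on this event, which proves necessity in (ii).

In case (i), we have $p_t(u)=m_{u,t}\Delta D_u$, so a $\sigma$-honest time is a jump time of $D$. In case (iii), equation \eqref{HP} gives $F_{u,t}=F_{s,t}F_{u,u}/F_{s,u}$ for $s<u\le t$. On $\{\tau>s\}$, a $\sigma$-honest time is therefore a jump time of $(F_{u,u}/F_{s,u})_{u\ge s}$, and we let $s$ range over the positive rationals. The jumps of an adapted c\`adl\`ag process are exhausted by stopping times, so $\tau$ is thin in both cases.

It remains to prove sufficiency in (ii). For rational $s<q$ and all $u<s$, equation \eqref{HP} yields $p_s(u)\ge F_{s,s}\,p_q(u)$. By \eqref{usc} and the right-continuity of $s\mapsto F_{s,s}$, we get $p_s(\tau)\ge F_{s,s}\,p_q(\tau)$ for all $s\in(\tau,q)$. By assumption, $p_q(\tau)>0$ on $\{\tau<q\}$. Moreover, $\E\int\I_{\{\tau\le s\}}\,dA_s/F_{s,s}\le1$ by \eqref{proj}. The integral test is thus satisfied.
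\end{proof}

The decomposition theorems of \cite{LR} concern the classes in (i) and (iii). Apart from thin times, the hypothesis $(H')$ for these classes can therefore always be destroyed by additional information. Outside the pseudo-honest class, the atomic condition in (ii) is no longer sufficient.

\begin{ex}\label{tour}
Attach independent fair coins to the dyadic subintervals of $[0,1)$. The coin of an interval selects one of its halves and is revealed at the right endpoint of the interval. Let $\ff$ be the resulting filtration. Let $x_I$ be the point reached by following the selections from the interval $I$, and put $\tau=x_{[0,1)}$. Then $\tau$ is uniform and $\F_1$-measurable.

For $t<1$, the restriction of $\mu_t$ to $[0,t]$ is $\sum_I|I|\,\delta_{x_I}$, where $I$ ranges over the maximal dyadic intervals contained in $[0,t)$. It is purely atomic. Whenever a dyadic interval $I$ containing $\tau$ is a left half, we have $p_t(\tau)=|I|$ for a.e.\ $t$ in the corresponding right half. That half contributes $1$ to $\int dt/p_t(\tau)$, and this happens infinitely often. By Theorem \ref{test} with $V_t=t\wedge1$, the time $\tau$ is not $\sigma$-honest.
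\end{ex}

\subsection{Applications to Financial Mathematics}

In a credit risk model with several names, default times are added to the market filtration one after another. The hypothesis $(H')$ for each time separately says nothing about the joint enlargement. By Theorem \ref{main1}, the $\sigma$-honest times are exactly those that can be added on top of any other information. The next result shows that iterating the construction does not enlarge this class.

\begin{cor}
If $\tau$ is $\sigma$-honest for $\ff$ and $\rho$ is $\sigma$-honest for $\ff^\tau$, then $\rho$ is $\sigma$-honest for $\ff$.
\end{cor}

\begin{proof}
Let $\kk\supset\ff$. Two applications of Theorem \ref{main1} show that every $\kk$-semimartingale is a $(\kk^\tau)^\rho$-semimartingale. By Stricker's theorem (see \cite{P}), it is a $\kk^\rho$-semimartingale. We conclude by the converse part of Theorem \ref{main1}.
\end{proof}

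For an insider who observes $\tau$, the failure of $(H')$ has a direct meaning.

\begin{cor}
Suppose that $\tau$ is not $\sigma$-honest. On an extension of the space, there are a filtration $\kk\supset\ff$ and a bounded $\kk$-martingale that admits a free lunch with vanishing risk for simple $\kk^\tau$-predictable strategies. In the setting of Theorem \ref{main2}, the same holds with $\kk=\ff$ under a suitable non-degenerate law.
\end{cor}

\begin{proof}
When $(H')$ fails, some bounded martingale is not a semimartingale in the enlarged filtration (see \cite{Y1} or \cite[Chapter II]{Jeu}). By Delbaen and Schachermayer \cite[Theorem 7.2]{DS}, a locally bounded adapted c\`adl\`ag process with no free lunch with vanishing risk for simple strategies is a semimartingale.
\end{proof}

Honest times may also create arbitrage (see Fontana et al.\ \cite{FJS}). What distinguishes $\sigma$-honest times is that prices remain semimartingales in every model, so that the insider's gains are always given by stochastic integrals.

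\end{document}
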